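# PARAEXPONENTIALS, HARMONIC MEASURE, AND SPECTRA OF PARAPRODUCTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine which compact sets are spectra of dyadic paraproducts with complex symbols. A compact set with the origin in its interior is such a spectrum on $L^p$ if and only if it is connected and the harmonic measure of each complementary component is dominated by the harmonic measure seen from inside the set. For an arbitrary compact set containing the origin, we find a threshold exponent above which it is a spectrum and below which it is not. The proofs rest on a subharmonic function that governs the resolvent on all the $L^p$ spaces at once.

## 1. INTRODUCTION

A function $b=\sum b_Ih_I$ in dyadic $\mathbf{BMO}^d$ on the unit interval gives rise to an operator and to a family of infinite products. These are the *dyadic paraproduct* and the *paraexponentials* of [FKP]:

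$$\pi_bf=\sum_{I\in\mathcal D}m_If\,b_Ih_I,\qquad \omega_\lambda=\prod_{I\in\mathcal D}(1+\lambda b_Ih_I).$$

Here $\mathcal D$ is the set of dyadic intervals, $h_I$ is the Haar function, and $m_If$ is the mean of $f$ on $I$. We allow complex scalars and complex symbols. For $1<p<\infty$ we write $\sigma_p(b)$ for the spectrum of $\pi_b$ on the space $L^p_o$ of functions in $L^p$ with mean zero. It always contains $0$.

Suppose that $b$ and $\lambda$ are real and $|\lambda b_Ih_I|\le1-\varepsilon$. Pereyra [P] proved that $I-\lambda\pi_b$ is then invertible on $L^p_o$ exactly when $\omega_\lambda$ is in the reverse Hölder class $\mathbf{RH}^d_p$. Pereyra and Ward [PW] showed that this can hold at $\lambda=1$ and fail at some $\lambda\in(0,1)$. Thus $\sigma_p(b)$ need not be star-shaped about the origin.

**Question:** Which compact sets are spectra of dyadic paraproducts?

The answer involves harmonic measure on both sides of the boundary. Let $K$ be compact, with $0$ in its interior. Let $\eta_K$ be the distribution of Brownian motion $B_t$, started at $0$, at the time $\inf\{t:B_t\notin K\}$. For a closed Jordan domain this is the usual harmonic measure. For a component $U$ of $\widehat{\mathbb C}\setminus K$, let $\eta_U$ be its harmonic measure with respect to any fixed pole.

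**Theorem 1.1.** *Let $1<p<\infty$, and let $K$ be compact with $0$ in its interior. Then $K=\sigma_p(b)$ for some $b\in\mathbf{BMO}^d$ if and only if $K$ is connected and, for each component $U$ of $\widehat{\mathbb C}\setminus K$, there is a constant $C_U$ such that*

$$\eta_U\le C_U\,\eta_K.\tag{1.1}$$

To treat all compact sets we need a class of subharmonic functions. Put $\Phi(w)=\log|1+w|-\operatorname{Re}(w-w^2/2)$. For $B\ge1$, let $\mathcal V_B$ consist of the functions

$$v(\lambda)=\operatorname{Re}\big(a_1\lambda-a_2\lambda^2/2\big)+\int\Phi(\lambda z)\,d\nu(z),\tag{1.2}$$

where $\nu$ is a positive measure on $\{0<|z|\le B\}$, and $|a_1|$, $|a_2|$, $\int|z|^2d\nu$ are at most $B$. The Riesz measure of $v$ is the image of $\nu$ under $z\mapsto-1/z$, so $v$ determines $\nu,a_1,a_2$. Convergence in $\mathcal V_B$ means convergence of $a_1$, $a_2$, and $\int\varphi\,d\nu$ for all $\varphi\in C_c(\mathbb C\setminus\{0\})$.

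An *admissible family* is a nonempty closed subset $\mathcal F$ of some $\mathcal V_B$. Its *envelope* is

$$u_{\mathcal F}=\max\Big(0,\ \sup_{v\in\mathcal F}v\Big).$$

Let $\bar\nu$ be the average of $\nu$ and its image under $z\mapsto-z$. Then $\nu=(1+\xi)\bar\nu$, with $\xi$ odd and $|\xi|\le1$. The *asymmetry* of $v$ is

$$A(v)=\int\kappa(\xi)\,d\bar\nu,\qquad \kappa(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x).$$

**Theorem 1.2.** *For each $b\in\mathbf{BMO}^d$ there is an admissible family $\mathcal L(b)$, on which $A\le1$, whose envelope $s_b$ has the following property. For all $1<p<\infty$ and all $\lambda\in\mathbb C$, the operator $I-\lambda\pi_b$ is invertible on $L^p_o$ if and only if $s_b(\lambda)<1/p$.*

In the setting of [PW], therefore, $1/s_b(\lambda)$ is the critical reverse Hölder exponent of $\omega_\lambda$. Our main construction gives the converse.

**Theorem 1.3.** *If $\mathcal F$ is an admissible family with $\sup_{\mathcal F}A<1$, then $u_{\mathcal F}=s_b$ for some $b\in\mathbf{BMO}^d$.*

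For a compact set $K$ containing $0$, let $\Omega(K)=\{0\}\cup\{\lambda\neq0:1/\lambda\notin K\}$, and define

$$p(K)=\inf\Big\{\sup_{\mathcal F}A:\ \mathcal F\text{ admissible},\ \{u_{\mathcal F}<1\}=\Omega(K)\Big\},\qquad\inf\emptyset=\infty.$$

Note that $A(tv)=tA(v)$ for $t>0$. Using the family $p\mathcal L(b)$ in one direction and $p^{-1}\mathcal F$ in the other, we obtain the classification.

**Theorem 1.4.** *Let $K$ be a compact set containing $0$, and let $1<p<\infty$. If $p>p(K)$, then $K=\sigma_p(b)$ for some $b\in\mathbf{BMO}^d$. If $p<p(K)$, there is no such $b$. In particular, $K$ is the spectrum of a dyadic paraproduct on some $L^p_o$ if and only if $p(K)<\infty$.*

When $0$ is an interior point, $p(K)$ is $0$ or $\infty$. In general it takes every positive value; see Section 6. We do not decide the endpoint $p=p(K)$, nor which spectra come from real symbols.

**Corollary 1.5.** (a) *The closure of a bounded domain that contains $0$, and is bounded by finitely many disjoint $C^2$ Jordan curves, is a spectrum for every $p$.*

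(b) *Near a point $\zeta\ne0$ of $\sigma_p(b)$, the spectrum cannot lie in a sector with vertex $\zeta$ and opening less than $\pi$. Thus no segment or polygon is a spectrum. Neither is a closed von Koch snowflake with $0$ in its interior.*

(c) *Either $\sigma_p(b)=\{0\}$ for all $p$, or $\sigma_p(b)$ is strictly increasing in $p$.*

For analytic paraproducts on Hardy spaces, Aleman and Peláez [AP] described the resolvent set by $A_\infty$ conditions, and Limani and Malman [LM] showed that the spectrum is star-shaped. For continuous martingales, Delbaen and Tang [DT] related reverse Hölder inequalities to linear stochastic equations and estimated the spectral radius. Proposition 3.1 below belongs to the circle of ideas of [P] and [DT]. Our use of the entropy variational principle with a holomorphic parameter follows Astala [A]. An inverse problem of a similar kind, for dimension under holomorphic motions, is solved in [FRY].

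Section 2 defines $s_b$. Theorems 1.2, 1.3 and 1.1 are proved in Sections 3, 4 and 5 respectively. Section 6 contains the corollary and the examples. The letters $C$ and $c$ stand for positive constants whose values may vary.

## 2. PRELIMINARIES

We take $h_I=|I|^{-1/2}(\chi_{I_r}-\chi_{I_l})$, where $I_l$ and $I_r$ are the halves of $I$. We write $\mathcal D(J)$ for the dyadic subintervals of $J$, and put $\beta_I=b_I|I|^{-1/2}$. The norm in $\mathbf{BMO}^d$ is given by

$$\|b\|^2=\sup_Jm_JV_J,\qquad V_J=\sum_{Q\in\mathcal D(J)}|\beta_Q|^2\chi_Q.$$

In particular $|\beta_I|\le\|b\|$. The John–Nirenberg inequality for Carleson sequences gives

$$m_J\exp(cV_J)\le C,\qquad J\in\mathcal D,\tag{2.1}$$

with constants depending on $\|b\|$.

For potential theory we refer to [R]. We use several times that connected sets are not thin [R, Theorem 3.8.3]. That is, if $S$ is connected and has more than one point, $\zeta\in\overline S\setminus S$, and $u$ is subharmonic near $\zeta$, then

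$$u(\zeta)=\limsup_{S\ni\lambda\to\zeta}u(\lambda).\tag{2.2}$$

### 2.1. Admissible families.

**Lemma 2.1.** *The space $\mathcal V_B$ is compact and metrizable. If $v_n\to v$ in $\mathcal V_B$ and $\lambda_n\to\lambda$, then $v_n\to v$ as distributions, and*

$$\limsup v_n(\lambda_n)\le v(\lambda),\qquad A(v)\le\liminf A(v_n).$$

*The envelope of an admissible family is subharmonic, and the supremum in its definition is attained.*

**Proof:** The first assertion is vague compactness of locally bounded measures on $\mathbb C\setminus\{0\}$.

Since $\Phi(w)=O(|w|^3)$ near $0$, the region $|z|<\varepsilon$ contributes $O(\varepsilon)$ to (1.2), uniformly for bounded $\lambda$. After a continuous cutoff we are left with finite measures that converge weakly. The kernel $\Phi(\lambda z)$ is jointly upper semicontinuous, and its integral against a test function of $\lambda$ is continuous in $z$. This gives the first inequality and the convergence as distributions.

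Next, $\kappa(x)=\sup_t(tx-\log\cosh t)$. Approximating truncations of $\operatorname{artanh}\xi$ by continuous functions, we get

$$A(v)=\sup_\varphi\int(\varphi-\log\cosh\varphi)\,d\nu,\tag{2.3}$$

where $\varphi$ runs over the real odd functions in $C_c(\mathbb C\setminus\{0\})$. Hence $A$ is lower semicontinuous.

Finally, compactness and the first inequality show that $\sup_{\mathcal F}v$ is attained and upper semicontinuous. It inherits the sub-mean inequality. □

### 2.2. The exponent of a symbol.

The product $\omega_\lambda$ need not be a weight, so we work with its finite sections

$$P_{J,I}(\lambda)=\prod_{I\subsetneq Q\subseteq J}\big(1+\lambda b_Qh_Q(I)\big),\qquad I\in\mathcal D(J).$$

Here $h_Q(I)$ is the value of $h_Q$ on $I$. For $r>0$, we say that $(R_r)$ holds at $\lambda$ if

$$\sum_{I\in\mathcal I}|I|\,|P_{J,I}(\lambda)|^r\le C|J|$$

for all $J\in\mathcal D$ and all finite disjoint collections $\mathcal I\subset\mathcal D(J)$.

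A *test* consists of such a $J$ and $\mathcal I$, together with a probability vector $(\mu_I)_{I\in\mathcal I}$. Terms with $\mu_I=0$ are omitted. The entropy and the potential of the test are

$$H=\sum_I\mu_I\log\frac{\mu_I|J|}{|I|},\qquad W(\lambda)=\sum_I\mu_I\log|P_{J,I}(\lambda)|.$$

Jensen's inequality and its case of equality give the variational principle

$$\log\sum_{I\in\mathcal I}\frac{|I|}{|J|}e^{x_I}=\max_\mu\Big(\sum_I\mu_Ix_I-H\Big).\tag{2.4}$$

**Lemma 2.2.** *The potential of a test has the form (1.2), with $\nu$ carried by $|z|\le\|b\|$, and*

$$A(W)\le H,\qquad |a_1|+|a_2|+\int|z|^2d\nu\le C(1+H).$$

*The constant depends only on $\|b\|$.*

**Proof:** Let $Q$ run over the intervals of $\mathcal D(J)$ that strictly contain some $I\in\mathcal I$. Put $\mu(Q)=\sum_{I\subseteq Q}\mu_I$ and $\xi_Q=(\mu(Q_r)-\mu(Q_l))/\mu(Q)$. Then $W=\int\log|1+\lambda z|\,d\nu$, where

$$\nu=\sum_{\beta_Q\ne0}\mu(Q)\Big(\frac{1+\xi_Q}2\,\delta_{\beta_Q}+\frac{1-\xi_Q}2\,\delta_{-\beta_Q}\Big).$$

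So (1.2) holds with $a_1=\int z\,d\nu$ and $a_2=\int z^2d\nu$. Telescoping the logarithm in $H$ gives $H=\sum_Q\mu(Q)\kappa(\xi_Q)$, and (2.3) then gives $A(W)\le H$.

Apply (2.4) with $x_I=c\sum_{I\subsetneq Q\subseteq J}|\beta_Q|^2$ and use (2.1). We obtain $\int|z|^2d\nu\le C(1+H)$, which also bounds $a_2$. Since $\kappa(x)\ge x^2/2$, the Cauchy–Schwarz inequality gives

$$|a_1|^2=\Big|\sum_Q\mu(Q)\xi_Q\beta_Q\Big|^2\le2H\int|z|^2d\nu.\qquad□$$

The functions $W/H$ with $H\ge1$ therefore lie in a fixed $\mathcal V_B$. Let $\mathcal L(b)$ be the set of their limits along sequences of tests with $H\to\infty$. It is an admissible family on which $A\le1$. We define $s_b=u_{\mathcal L(b)}$.

We will also need the elementary inequality

$$\log|1+w|\le\operatorname{Re}w+|w|^2/2.\tag{2.5}$$

**Lemma 2.3.** (a) *If $s_b(\lambda)<1/r$, then $(R_r)$ holds at $\lambda$.*

(b) *If $(R_r)$ holds with one constant throughout an open set, then $s_b\le1/r$ on that set.*

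**Proof:** By (2.4), $(R_r)$ says that $rW(\lambda)-H$ is bounded above over all tests. If it fails, choose tests with $rW_n(\lambda)-H_n\to\infty$. By (2.5) and Lemma 2.2, $H_n\to\infty$. A subsequence of $W_n/H_n$ converges to some $v\in\mathcal L(b)$, and $v(\lambda)\ge1/r$ by Lemma 2.1. This proves (a).

In (b), each $v\in\mathcal L(b)$ satisfies $v\le1/r$ on the open set as a distribution. Since $v$ is subharmonic, this holds at every point. □

## 3. THE THEOREM FOR RESOLVENTS

**Proposition 3.1.** *Let $b\in\mathbf{BMO}^d$ and $1<p<\infty$.*

(a) *If $(R_r)$ holds at $\lambda$ for some $r>p$, then $I-\lambda\pi_b$ is invertible on $L^p_o$.*

(b) *If $I-\lambda_0\pi_b$ is invertible on $L^p_o$, then for some $r>p$ the condition $(R_r)$ holds with one constant near $\lambda_0$.*

Together with Lemma 2.3, this proves Theorem 1.2.

**Proof:** Regard the unit interval as a probability space with the dyadic filtration $(\mathcal G_n)$. Put $f_n=\mathbb E(f|\mathcal G_n)$ and $z_n=\sum_{|Q|=2^{1-n}}b_Qh_Q$. Notice that $|z_n|$ is $\mathcal G_{n-1}$-measurable. The equation $g-\lambda\pi_bg=f$ in $L^p_o$ reads

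$$g_0=0,\qquad g_n=(1+\lambda z_n)g_{n-1}+f_n-f_{n-1}.\tag{3.1}$$

**Part (a):** The recursion has a unique solution, and this solution is a martingale. So it is enough to prove $\|g_N\|_p\le C\|f\|_p$ uniformly in $N$.

Fix a small $\delta>0$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first $n>\tau_k$ with $\sum_{\tau_k<i\le n}|z_i|^2>\delta$. By (2.1),

$$\mathbb P(\tau_{k+l}<\infty\mid\mathcal G_{\tau_k})\le Ce^{-cl}.\tag{3.2}$$

A point of $J$ lies in at most $1+V_J/\delta$ stopping intervals contained in $J$. The Carleson embedding theorem therefore gives

$$\sum_k\mathbb E\big(|f_{\tau_k}|^p;\ \tau_k<\infty\big)\le C\|f\|_p^p.\tag{3.3}$$

Let $y^k_n$ solve the recursion in (3.1) for $n>\tau_k$, starting from $y^k_{\tau_k}=0$. Thus

$$y^k_n=f_n-f_{\tau_k}+\lambda\sum_{\tau_k<i\le n}y^k_{i-1}z_i.$$

Let $Y_k$ and $F_k$ be the maxima of $|y^k_n|$ and $|f_n-f_{\tau_k}|$ over $\tau_k<n\le\tau_{k+1}\wedge N$. Define $Y_k'$ like $Y_k$, but omitting $n=\tau_{k+1}$. Empty maxima are zero.

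Since $\tau_{k+1}-1$ is a stopping time, the Burkholder–Davis–Gundy inequality gives

$$\|Y'_k\|_p\le\|F_k\|_p+C_p|\lambda|\sqrt\delta\,\|Y_k'\|_p.$$

We choose $\delta$ so that the last term can be absorbed. Also $Y_k\le(1+|\lambda|\|b\|)Y_k'+2F_k$. Doob's inequality and (3.3) now yield

$$\sum_k\|Y_k\|_p^p\le C\sum_k\|f_{\tau_{k+1}\wedge N}-f_{\tau_k\wedge N}\|_p^p\le C\|f\|_p^p.\tag{3.4}$$

The events $E_k=\{\tau_k<N\le\tau_{k+1}\}$ partition the space. By linearity $g_N=\sum_{l\ge0}G_l$, where $G_0=\sum_k\chi_{E_k}y^k_N$ and

$$G_l=\sum_k\chi_{E_{k+l}}\,y^k_{\tau_{k+1}}\prod_{\tau_{k+1}<i\le N}(1+\lambda z_i),\qquad l\ge1.$$

For fixed $l$ the terms have disjoint supports. For $l\ge1$, condition the $k$th term on $\mathcal G_{\tau_{k+1}}$, and use Hölder's inequality, $(R_r)$ and (3.2). This gives

$$\|G_l\|_p^p\le Ce^{-cl(1-p/r)}\sum_k\|Y_k\|_p^p.$$

The same bound is immediate for $l=0$. Summing the norms over $l$ and using (3.4) proves (a).

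**Part (b):** The inverses are uniformly bounded for $\lambda$ near $\lambda_0$. Take $f=h_{\widetilde J}$, where $\widetilde J$ is the parent of $J$. By (3.1), $m_Ig=h_{\widetilde J}(J)P_{J,I}(\lambda)$ for $I\in\mathcal D(J)$. Hence $(R_p)$ holds uniformly near $\lambda_0$. The unit interval, which has no parent, is handled by passing to its halves.

We raise the exponent by Gehring's argument [G]. On $J$, with normalized measure, let $X_n$ equal $P_{J,I}(\lambda)$ on each $I\in\mathcal D(J)$ of length $2^{-n}$. This martingale starts at $1$ and satisfies

$$|X_n|\le C|X_{n-1}|,\qquad\mathbb E(|X_N|^p\mid\mathcal G_n)\le C|X_n|^p\quad(n\le N).$$

Put $X^*=\max_{n\le N}|X_n|$. Stopping when $|X_n|$ first exceeds $t\ge1$, we get

$$\mathbb E\big(|X_N|^p;\ |X_N|>t\big)\le Ct^p\,\mathbb P(X^*>t).$$

Integrate against $\varepsilon t^{\varepsilon-1}dt$ on $(1,\infty)$, with $0<\varepsilon<1$, and use Doob's inequality. The result is

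$$\mathbb E|X_N|^{p+\varepsilon}\le C+C\varepsilon\,\mathbb E|X_N|^{p+\varepsilon}.$$

For small $\varepsilon$ we absorb the last term. Since $P_{J,I}(\lambda)=m_IX_N$ for large $N$, the condition $(R_{p+\varepsilon})$ follows. □

## 4. SYMBOLS WITH A PRESCRIBED EXPONENT

In this section we prove Theorem 1.3. The binary digits of a point are independent signs. When the point passes through an interval $Q$, it makes the *step* $z=\pm\beta_Q$.

We will arrange the steps in rounds. After each round we keep a fixed proportion $e^{-L}$ of the intervals, and set all further coefficients equal to zero in the others. Along every surviving path, the logarithm of the product will grow by $Lv(\lambda)$ per round. The asymmetry is the cost, in entropy, of steering the signs.

### 4.1. Two lemmas.

We use Weyl's theorem in the following form. Among any $n$ consecutive fractional parts $\{i\sqrt2\}$, an interval of length $\theta$ in $[0,1)$ receives $\theta n+o(n)$. The error is uniform in the interval and in the starting index.

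**Lemma 4.1.** *Let $X$ be a compact metric space. To each probability measure $\tau$ on $X$ one can assign a sequence $(x_i)$ so that, for each continuous $\psi$,*

$$\sum_{m<i\le m+n}\psi(x_i)=n\int\psi\,d\tau+o(n),$$

*uniformly in $m$ and $\tau$.*

**Proof:** Fix a continuous map $\Gamma$ from the Cantor set onto $X$. Lift $\tau$ by the Borel section $x\mapsto\min\Gamma^{-1}(x)$. Let $F$ be the quantile function of the lifted measure, and put $x_i=\Gamma(F(\{i\sqrt2\}))$.

Approximate $\psi\circ\Gamma$ uniformly by a step function, independently of $\tau$. Since $F$ is monotone, inverse images of intervals are intervals, and Weyl's theorem applies. □

Let $\Lambda_N=\{-1,-1+2/N,\dots,1\}$.

**Lemma 4.2.** *Let $0<\delta<1$, $T\ge T_0(\delta)$, $0<\rho\le1$, $N\ge N_0(\delta,T,\rho)$, and $x\in\Lambda_N$. A string of $N$ independent signs can be cut into $\ell(x)$ consecutive pieces, of fixed lengths at most $T/(\delta\rho)$, where*

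$$\ell(x)\le(1+\delta)N\big(\kappa(x)+\delta\rho\big)/T.\tag{4.1}$$

*For each piece one can define success, in terms of the signs up to its end, so that:*

(i) *given any successful outcomes of the earlier pieces, the piece succeeds with probability at least $e^{-(1+\delta)T}$;*

(ii) *the sum of the signs in a successful piece has modulus at most $4T/\sqrt{\delta\rho}$;*

(iii) *if all the pieces succeed, the sum of all the signs is $Nx$.*

**Proof:** By symmetry assume $x\ge0$. Put $n=\lfloor T/(\kappa(x)+\delta\rho)\rfloor$, so that $n\ge T/2$ and $n\kappa(x)\le T$. Fix $\varepsilon=\varepsilon(\delta)>0$ with

$$\log2\le(1+\delta/2)\kappa(1-\varepsilon),\qquad(1-\varepsilon)^{-1}\le1+\delta/4.$$

**Case $x\ge1-\varepsilon$:** Prescribe all the signs, with sum $Nx$. Use pieces of length $n$, the last possibly shorter. Since $n\log2\le(1+\delta/2)T$, properties (i)–(iii) hold.

**Case $x<1-\varepsilon$:** Use pieces of length $n$ until $R$ signs remain, where $2n/\varepsilon\le R<2n/\varepsilon+n$. Let $e$ be the running sum minus $x$ times the number of signs used. Let $S$ be the sum in the next piece. We require $S\ge xn$ if $e\le0$, and $S\le xn$ otherwise. This keeps $|e|\le2n$.

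The second requirement has probability at least $1/2$. For the first, let $\mathbb P'$ make the signs independent with mean $x'=x+(\varepsilon n)^{-1/2}$. For large $T$ we have $x'\le1-\varepsilon/2$. Chebyshev's inequality gives $\mathbb P'(S\ge xn)\ge1-\varepsilon$. The relative entropy of $\mathbb P'$ with respect to $\mathbb P$ is

$$n\kappa(x')\le n\kappa(x)+C_\varepsilon(\sqrt n\,x+1)\le T+C_\varepsilon\sqrt T.$$

Every event $E$ satisfies $\mathbb P'(E)\log(1/\mathbb P(E))\le n\kappa(x')+\log2$. Hence $\mathbb P(S\ge xn)\ge e^{-(1+\delta/2)T}$ for large $T$.

We also require $|S|\le4\sqrt{Tn}$. By Hoeffding's inequality this removes probability at most $2e^{-8T}$, so (i) and (ii) hold.

The last $R$ signs must have sum $xR-e$. This number has the parity of $R$, and its modulus is at most $(1-\varepsilon)R+2n\le R$. We prescribe these signs, and make each of them a piece.

In both cases $\ell(x)\le N/n+3n/\varepsilon+1$. Taking first $T$ and then $N$ large gives (4.1). □

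### 4.2. The construction.

Let $\mathcal F\subset\mathcal V_B$ and $A_0=\sup_{\mathcal F}A<1$. Choose $\delta$ so that

$$(1+\delta)(1+2\delta)(A_0+8\delta)\le1.\tag{4.2}$$

Let $T$ be large, depending only on $B$ and $\delta$, and such that $L=(1+2\delta)T$ equals $M\log2$ for an integer $M$.

Take a dense sequence $v_1,v_2,\dots$ in $\mathcal F$. We build the part of $b$ corresponding to $v_k$ inside $(2^{-k},2^{1-k}]$. The intervals $(0,2^{-k}]$, $k\ge0$, get coefficient zero. Fix $v=v_k$, with data $a_1,a_2$ and $\nu=(1+\xi)\bar\nu$. All estimates will be uniform in $k$.

**Jobs.** For $j\ge0$ put $\rho_j=4^{-j}$ and $Z_j=\{B2^{-j-1}<|z|\le B2^{-j}\}$. Choose $N_j\ge N_0(\delta,T,\rho_j)$ so large that $\kappa$ oscillates by at most $\delta\rho_j$ on intervals of length $2/N_j$.

A *job* of class $j$ is a point $(\beta,x)$ of $\overline{Z_j}\times\Lambda_{N_j}$. It consists of $N_j$ steps $\pm\beta$, cut into $\ell_j(x)$ pieces by Lemma 4.2.

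Write each $\xi(\beta)$ as a convex combination of its two neighbors in $\Lambda_{N_j}$, and split the measure $\bar\nu/N_j$ on $Z_j$ accordingly. This gives a finite measure $\tau_j$ on the jobs of class $j$, with

$$\int N_j\Big(\frac{1+x}2\,\delta_\beta+\frac{1-x}2\,\delta_{-\beta}\Big)d\tau_j(\beta,x)=\nu|_{Z_j}.\tag{4.3}$$

Put $\theta_j=L\int\ell_j\,d\tau_j$. Since $\rho_j\le4|z|^2/B^2$ on $Z_j$, (4.1) and (4.2) give

$$\sum_j\theta_j\le(1+\delta)(1+2\delta)\sum_j\int_{Z_j}\big(\kappa(\xi)+2\delta\rho_j\big)d\bar\nu\le1.$$

Choose disjoint intervals in $[0,1)$ of lengths $\theta_j$, omitting the classes with $\tau_j=0$. Assign round $i$ to class $j$ if $\{i\sqrt2\}$ lies in the $j$th interval. Some rounds may be unassigned. For each class, list jobs by applying Lemma 4.1 to the normalization of $\tau_j$.

**Rounds.** A round assigned to class $j$ begins with the next piece from the list of jobs of that class. An unassigned round skips this stage. The steps of the piece satisfy $\sum|z|^2\le B^2T/\delta$. If it succeeds, they also satisfy $|\sum z|\le4BT/\sqrt\delta$.

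Round $i$ ends with three groups of $m=m_0+M+i$ steps each, where $m_0$ is large. The coefficients in the three groups are

$$\gamma/\sqrt m,\qquad T/\sqrt m,\qquad \sqrt{-1}\,T/\sqrt m.$$

The squares in the last two groups cancel. We choose $\gamma\in\mathbb C$ so that $\sum z^2=La_2$ over the whole round. Then $|\gamma|^2\le CT$.

The round *succeeds* if its piece, when it has one, succeeds, and the sum of all the steps in rounds $1,\dots,i$ is within $T$ of $iLa_1$.

Suppose that the earlier rounds and the present piece have succeeded. With probability at least $3/4$, the sum in the first group has modulus at most $2|\gamma|$. The displacement still needed is then at most $CT$, where $C=C(B,\delta)$. By the central limit theorem, the last two groups match its real and imaginary parts to within $T/2$ with probability at least $c(B,\delta)$.

For large $T$, the round thus succeeds with conditional probability at least $e^{-L}=2^{-M}$. It has at least $M$ steps. So we can select successful outcomes of total conditional probability exactly $e^{-L}$. These intervals *survive* and begin the next round. Inside the others, all further coefficients are zero.

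From now on constants may depend on $T$. Each round has $\sum|z|^2\le C$ and is survived with probability at most $1/2$. Therefore $m_JV_J\le C$ for every $J$, and $b\in\mathbf{BMO}^d$.

### 4.3. Proof of Theorem 1.3.

A *run* of length $t$ is the list of steps, along one path, in $t$ consecutive survived rounds.

**Claim:** *For each $\varphi\in C_c(\mathbb C\setminus\{0\})$, the steps of a run satisfy*

$$\sum\varphi(z)=Lt\int\varphi\,d\nu+o(t),\qquad\sum z=Lta_1+O(1),$$

$$\sum z^2=Lta_2,\qquad\sum|z|^2\le Ct,$$

*uniformly in the run and in $k$.*

The last three statements hold by construction. For the first, note that the three final groups meet the support of $\varphi$ only in a bounded number of initial rounds. They contribute $O(1)$. Also, only finitely many classes meet the support.

Fix such a class $j$. It receives $\theta_jt+o(t)$ rounds of the run. Apart from $O(1)$ of them, these rounds make up $n\le t$ consecutive complete jobs. By Lemma 4.2(iii), the job $(\beta,x)$ contributes

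$$\psi(\beta,x)=N_j\Big(\frac{1+x}2\varphi(\beta)+\frac{1-x}2\varphi(-\beta)\Big).$$

Apply Lemma 4.1 to $\psi$ and to $\ell_j\ge1$, and eliminate $n$. By (4.3), the class contributes

$$\theta_jt\,\frac{\int\psi\,d\tau_j}{\int\ell_j\,d\tau_j}+o(t)=Lt\int_{Z_j}\varphi\,d\nu+o(t).$$

This establishes the claim.

**The lower bound.** Let $J=(2^{-k},2^{1-k}]$, and let $\mu$ be uniform on the survivors of the first $t$ rounds. This test has $H=Lt$, and $W/H\to v_k$ by the claim. So $v_k\in\mathcal L(b)$. As $\mathcal L(b)$ is closed, it contains $\mathcal F$. Hence $s_b\ge u_{\mathcal F}$.

**The upper bound.** Fix $\lambda_0$ and $\alpha>u_{\mathcal F}(\lambda_0)$. For a run put $\Pi(\lambda)=\prod(1+\lambda z)$. We assert that there are a bounded neighborhood $U$ of $\lambda_0$ and a constant $C$ such that

$$|\Pi(\lambda)|\le Ce^{\alpha Lt},\qquad\lambda\in U,\tag{4.4}$$

for all runs.

Otherwise there are runs and points $\lambda_n\to\lambda_0$ with $\log|\Pi_n(\lambda_n)|>\alpha Lt_n+n$. By (2.5) and the claim, $t_n\to\infty$. Pass to a subsequence along which the associated functions $v_{k_n}$ converge to some $v\in\mathcal F$. The claim says that $(Lt_n)^{-1}\log|\Pi_n|\to v$ in some $\mathcal V_{B'}$. Lemma 2.1 gives $v(\lambda_0)\ge\alpha$, a contradiction.

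Now let $0<r<1/\alpha$ and $\lambda\in U$. Let $J$ be an interval at which some round is in progress. Let $X_0\ge1$ be the largest modulus of the partial products that start at $J$ and end within that round. Let $X_t\ge1$ be the corresponding maximum for the $t$th subsequent round.

Within a round the steps are fixed multiples of independent signs, with $\sum|z|^2\le C$. By (2.5) and Hoeffding's maximal inequality, each $X_t^r$ has bounded expectation, conditionally on everything before its first step.

Let $E_t$ be the event that the current round and the next $t$ rounds are survived. By (4.4), for $y\in J$,

$$\sup_{y\in I\subseteq J}|P_{J,I}(\lambda)|^r\le X_0^r\Big(1+C\sum_{t\ge0}e^{r\alpha Lt}\chi_{E_t}X_{t+1}^r\Big).$$

By successive conditioning, the mean of the right side on $J$ is at most $C\sum_te^{(r\alpha-1)Lt}<\infty$. This is the inequality in $(R_r)$ for $J$.

The inequality is trivial inside a discarded interval. For $J=(0,2^{-k}]$ it follows by adding the inequalities for the intervals $(2^{-i},2^{1-i}]$, $i>k$. Thus $(R_r)$ holds uniformly on $U$, and Lemma 2.3(b) gives $s_b(\lambda_0)\le1/r$. Letting $r\uparrow1/\alpha$ and then $\alpha\downarrow u_{\mathcal F}(\lambda_0)$, we conclude that $s_b=u_{\mathcal F}$. □

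## 5. THE THEOREM FOR HARMONIC MEASURE

**Proof of Theorem 1.1:** We transfer everything to the $\lambda$-plane by inversion, keeping the names of the measures. The set $\Omega=\Omega(K)$ is open and bounded, say $\Omega\subset\{|\lambda|<R\}$. Its components $U_0,U_1,\dots$, with $0\in U_0$, correspond to those of $\widehat{\mathbb C}\setminus K$. They are all simply connected if and only if $K$ is connected.

Exhaust $\Omega$ by finite unions of closed discs $E_n\subset\operatorname{int}E_{n+1}$. Let $g_n$ be the Green function of the unbounded component of $\mathbb C\setminus E_n$, with pole at $\infty$, extended by zero. The $g_n$ decrease to a subharmonic function $g$ such that

$$g=0\text{ on }\Omega,\qquad g\ge\log^+(|\lambda|/R),\qquad g=\log|\lambda|+O(1)\text{ at }\infty.$$

The Riesz measure of $g_n$ is the Brownian hitting distribution of $E_n$ from $\infty$. The hitting times decrease to that of $\Omega$. Hence the Riesz measure of $g$ is $\eta_K$.

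When $U_j$ is simply connected, let $G_j$ be its Green function with pole $\lambda_j$, extended by zero. We take $\lambda_0=0$. Then $G_j$ is continuous away from the pole, and $\Delta G_j/2\pi=\eta_{U_j}-\delta_{\lambda_j}$. By Harnack's inequality, the choice of poles does not affect (1.1).

**Necessity:** Suppose $K=\sigma_p(b)$. By Theorem 1.2, the subharmonic function $u=s_b-1/p$ satisfies $\{u<0\}=\Omega$. By the maximum principle, $\Omega$ contains the inside of every Jordan curve that it contains. So each $U_j$ is simply connected, and $K$ is connected.

Choose $M>0$ with $u\le M\log2$ on $|\lambda|=2R$. The maximum principle gives $u\le Mg_n$ on $|\lambda|\le2R$ for all $n$. Thus $u\le Mg$ there.

Fix $j$, and choose $c>0$ so that $u+cG_j\le0$ on a small circle about $\lambda_j$. By the maximum principle again, this inequality holds throughout the part of $U_j$ outside the circle. Consequently

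$$w=Mg-cG_j\ge u\quad\text{near }\partial U_j.$$

The function $w$ is upper semicontinuous, and it is subharmonic off $\partial U_j$. Let $\zeta\in\partial U_j$. Then $g(\zeta)=0$ by (2.2), while $u(\zeta)\ge0$ because $\zeta\notin\Omega$. So, for small $r$,

$$w(\zeta)=0\le u(\zeta)\le\int_0^{2\pi}u(\zeta+re^{it})\frac{dt}{2\pi}\le\int_0^{2\pi}w(\zeta+re^{it})\frac{dt}{2\pi}.$$

Therefore $w$ is subharmonic in the whole plane. Its Riesz measure $M\eta_K-c\eta_{U_j}+c\delta_{\lambda_j}$ is positive, and this gives (1.1).

**Sufficiency:** Choose $c_j>0$ with $\sum c_jC_{U_j}\le1$. For $T>0$ define

$$u=g-c_0\min(G_0,T)-\sum_{j\ge1}c_jG_j.$$

By (1.1), each partial sum has a positive distributional Laplacian. It is clearly subharmonic near the poles. Elsewhere it is a subharmonic function plus a continuous one, so at each point it equals the limit of its means over small discs. Hence the partial sums are subharmonic, and so is their decreasing limit $u$.

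We have $u<0$ on $\Omega$, and $u=g\ge0$ elsewhere. Moreover $u=-c_0T$ near $0$, and $u=\log|\lambda|+O(1)$ at infinity. Its Riesz measure is thus a probability measure $\rho$ with compact support in $\mathbb C\setminus\{0\}$. By Liouville's theorem,

$$v(\lambda):=1+\frac{u(\lambda)}{c_0T}=\frac1{c_0T}\int\log|1-\lambda/\zeta|\,d\rho(\zeta).$$

This function belongs to some $\mathcal V_B$, and $\{v<1\}=\Omega$. Since $\kappa\le\log2$, we have $A(v)\le(\log2)/(c_0T)$. As $T$ is arbitrary, $p(K)=0$. Theorem 1.4 completes the proof. □

## 6. EXAMPLES

**Proof of Corollary 1.5:** (a) By Kellogg's theorem [GM, Chapter II], the harmonic measures on both sides of each boundary curve are comparable to arc length. So (1.1) holds.

(b) Suppose the spectrum lies in such a sector near $\zeta$. Put $\lambda_0=1/\zeta$ and $u=s_b-1/p$, so that $u(\lambda_0)\ge0$. In a punctured neighborhood of $\lambda_0$, we have $u<0$ outside an open sector with vertex $\lambda_0$ and some opening $\alpha\in(0,\pi)$.

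Write $r=|\lambda-\lambda_0|$. Comparison with harmonic measure gives $u\le Cr^{\pi/\alpha}$ in this sector. In the complementary sector $-u$ is positive and superharmonic. Comparison with a Green function gives $-u\ge cr^{\pi/(2\pi-\alpha)}$ in its middle half. Since $\pi/(2\pi-\alpha)<\pi/\alpha$, the mean of $u$ on small circles is negative. This contradicts $u(\lambda_0)\ge0$.

For the snowflake we use [BCGJ]: the two harmonic measures of a Jordan curve are mutually singular if its set of tangent points has zero length. Hence (1.1) fails.

(c) The spectra increase with $p$ by Theorem 1.2. If $\sigma_p(b)=\sigma_q(b)$ with $p<q$, then $s_b$ takes no value in $[1/q,1/p)$. By (2.2), it would equal $1/q$ at any boundary point of the component of $\{s_b<1/q\}$ containing $0$. So that component is the whole plane. Liouville's theorem gives $s_b\equiv0$. □

Finally we show that the class of spectra does depend on $p$.

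**Proposition 6.1.** *For each $q>0$ there is a compact set $K$ with $p(K)=q\log2$.*

**Proof:** Let

$$v_0(\lambda)=\operatorname{Re}\lambda^2+q\log|1-\lambda/R|,$$

with $R$ so large that $v_0>1$ on the boundary of the disc $D=\{|\lambda-R|\le R/2\}$. Define $K$ by $\Omega=\Omega(K)=\{v_0<1\}$. Since $A(v_0)=q\log2$, we have $p(K)\le q\log2$.

Let $\mathcal F$ be any admissible family with $\{u_{\mathcal F}<1\}=\Omega$. Take $\lambda_1\in\partial\Omega$ on the negative axis, and $v\in\mathcal F$ with $v(\lambda_1)\ge1$. We show that $v=v_0$ outside $D$.

We have $\log|1+w|-\operatorname{Re}w\le\min(|w|^2/2,\,2|w|)$. By dominated convergence, $v=\operatorname{Re}(t\lambda^2)+v_1$ for some $t\in\mathbb C$, where $v_1$ is subharmonic, $v_1(0)=0$, and $v_1^+=o(|\lambda|^2)$. The sub-mean inequality shows that $r^{-2}v_1(r\lambda)\to0$ in $L^1_{loc}$ as $r\to\infty$. Since $v<1$ on $\Omega$, it follows that $\operatorname{Re}(t\lambda^2)\le0$ wherever $\operatorname{Re}\lambda^2<0$. Hence $t\ge0$.

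The function $h=v-1-t(v_0-1)$ is subharmonic away from the point $R$, and $h^+=o(|\lambda|^2)$. Each point of $\partial\Omega$ is the end of an arc in $\Omega$, so $h\le0$ on $\partial\Omega$ by (2.2).

For large $r$, the set $\partial\Omega$ cuts the circle $|\lambda|=r$ into arcs of angle at most $\vartheta(r)=\pi/2+O(r^{-2}\log r)$. Suppose $h$ were positive somewhere in a component of $\mathbb C\setminus\partial\Omega$ not containing $R$. That component would be unbounded, by the maximum principle. The Carleman–Tsuji inequality [H, §8.1] would then give

$$\max_{|\lambda|=r}h\ge c\exp\Big(\pi\int_{r_0}^{r/2}\frac{dx}{x\,\vartheta(x)}\Big)\ge cr^2$$

for large $r$, which is impossible.

The component containing $R$ lies in $D$. So $h\le0$ on $\mathbb C\setminus D$. Since $h(\lambda_1)\ge0$, the maximum principle gives $h\equiv0$ there. Evaluating at $0$, we find $t=1$.

Thus $v=v_0$ outside $D$, and the Riesz measure of $v$ has mass $q$ and is carried by $D$. Since $D\cap(-D)=\emptyset$, we get $A(v)=q\log2$. □

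## REFERENCES

[AP] A. Aleman and J. A. Peláez, *Spectra of integration operators and weighted square functions*, Indiana Univ. Math. J. 61 (2012).

[A] K. Astala, *Area distortion of quasiconformal mappings*, Acta Math. 173 (1994).

[BCGJ] C. Bishop, L. Carleson, J. Garnett and P. Jones, *Harmonic measures supported on curves*, Pacific J. Math. 138 (1989).

[DT] F. Delbaen and S. Tang, *Harmonic analysis of stochastic equations and backward stochastic differential equations*, Probab. Theory Related Fields 146 (2010).

[FKP] R. Fefferman, C. Kenig and J. Pipher, *The theory of weights and the Dirichlet problem for elliptic equations*, Ann. of Math. 134 (1991).

[FRY] A. Fuhrer, T. Ransford and M. Younsi, *Holomorphic motions, dimension, area and quasiconformal mappings*, J. Math. Pures Appl. 177 (2023).

[GM] J. Garnett and D. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

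[G] F. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. 130 (1973).

[H] W. K. Hayman, *Subharmonic Functions*, Vol. 2, Academic Press, 1989.

[LM] A. Limani and B. Malman, *Generalized Cesàro operators: geometry of spectra and quasi-nilpotency*, arXiv:1905.03609.

[P] M. C. Pereyra, *On the resolvents of dyadic paraproducts*, Rev. Mat. Iberoamericana 10 (1994), 627–664.

[PW] M. C. Pereyra and L. Ward, *Paraexponentials, Muckenhoupt weights, and resolvents of paraproducts*, MSRI Preprint 1996-031.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
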